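\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Degrees and Families of Non-trivial Linear Systems on Smooth Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{main}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\um}{\underline m}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Spec}{\operatorname{Spec}}
\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Throughout, $k$ is an algebraically closed field and $C\subset\Pb^2$ is a smooth curve of degree $d\ge4$ and genus $g=\binom{d-1}2$. The linear systems on $C$ of largest dimension for their degree are described by a theorem of Max Noether, proved by Ciliberto \cite{cil} and Hartshorne \cite{har}. To go beyond these systems, Coppens and Kato \cite{ck} introduced the following notions.

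\begin{defi}
A complete $g^r_n$ is \emph{very special} if both $g^r_n$ and $|K_C-g^r_n|$ have positive dimension. Such a system, if base point free, is \emph{trivial} if it equals $|sg^2_d-E|$ with $0\le s<d$, $E$ effective and $r=\frac{s(s+3)}2-\deg E$. (The inequality $s<d$ is implicit in \cite{ck}.)
\end{defi}

For $r\ge1$ we always write
\[
r=\binom{x+2}2-\beta\quad(0\le\beta\le x),\qquad n_a=(d-a)(x+a)-\beta .
\]
The main theorem of \cite{ck} says that a base point free very special non-trivial $g^r_n$ has $n\ge n_3$. For $x\le d-6$ the bound is shown there to be attained on every $C$ in characteristic $0$, and on some $C$ in positive characteristic. That paper ends with two questions. Which degrees $n$ occur? Is the family of non-trivial systems of degree $n_3$ irreducible, and what are the dimensions of its components?

The degrees of base point free pencils were studied by Greco and Raciti \cite{gr} and determined by Coppens \cite{cop}. For a \emph{general} curve, Chiantini and Migliore \cite{cm} found the possible resolutions of divisors, and Larson and Vemulapalli \cite{lv} found the possible splitting types of line bundles and the dimensions of the corresponding loci. Irreducibility of these loci is left open in \cite{lv}; see also the survey \cite{vogt}.

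We answer both questions for \emph{every} smooth plane curve, the first one in all characteristics.

\begin{main}\label{A}
The curve $C$ has a base point free complete very special non-trivial $g^r_n$ if and only if
\begin{itemize}
\item[\rm(a)] $x\le d-6$,
\item[\rm(b)] $n_3\le n\le g+r-2$, and
\item[\rm(c)] there is no $a\ge3$ with $n_a+\frac{a(a-3)}2<n<n_{a+1}$.
\end{itemize}
\end{main}

Thus the bound $n_3$ is always sharp, and above it the degree jumps to at least $(d-4)(x+4)-\beta$. For $d=14$ and $r=2$ the degrees are $43$, $49$, $50$, $51$ and $53,\dots,78$.

Let $\pi:C\to\Pb^1$ be the projection from a point outside $C$. The \emph{type} of a line bundle $L$ is the sequence $\um=(m_j)_{j\in\mathbf Z}$ with $\pi_*L=\bigoplus\cO(-j)^{m_j}$. Let $U_{\um}\subset\operatorname{Pic}C$ be the locally closed set of line bundles of type $\um$. The classification of linear systems rests on the next result, whose proof is the longest part of the paper.

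\begin{main}\label{B}
Let $\operatorname{char}k=0$. On every smooth plane curve, each non-empty $U_{\um}$ is irreducible. Equivalently, the effective divisors on $C$ with a given Hilbert function form an irreducible set, if there are any. The dimension of $U_{\um}$ is the same as on a general curve, namely $g-\sum_{j\ge i+2}m_im_j$.
\end{main}

For collinear points this is a form of the uniform position principle. It fails in positive characteristic (Remark \ref{herm}).

\begin{main}\label{C}
Let $\operatorname{char}k=0$ and $x\le d-6$. Put $\varepsilon=1$ if $x=d-6$ and $\varepsilon=0$ otherwise. Let $W\subset W^r_{n_3}$ be the set of base point free complete very special non-trivial $g^r_{n_3}$.
\begin{itemize}
\item[\rm i)] If $\beta\le x-2$, then $W$ is irreducible of dimension $8+\beta-\varepsilon$.
\item[\rm ii)] If $\beta=x-1\ge3$, then $W$ has two components, of dimensions $8+\beta-\varepsilon$ and $11-\varepsilon$.
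\item[\rm iii)] If $\beta=x\ge5$, then $W$ has three components, of dimensions $8+\beta-\varepsilon$, $12-\varepsilon$ and $12-\varepsilon$.
\item[\rm iv)] In the remaining cases $r=1,2,3,4,5,7,8,11$, the set $W$ is irreducible of dimension $3x+8+\beta-r-\varepsilon$.
\end{itemize}
\end{main}

Theorem \ref{A} is proved in \S\S1--2, Theorem \ref{B} in \S3 and Theorem \ref{C} in \S4.

\medskip
\noindent{\sc Some Notations}
\smallskip

We put $L(j)=L\otimes\cO_C(j)$ and $L^*=K_C\otimes L^{-1}$. If $L$ has type $\um$, then $\sum m_j=d$ and
\begin{equation}\label{h01}
h^0(L)=\sum_{j\le0}(1-j)m_j,\qquad h^1(L)=\sum_{j\ge2}(j-1)m_j .
\end{equation}
Twisting shifts the type, so $m_j$ is the second difference of $h^0(L(j))$ and does not depend on $\pi$. The type of $L^*$ is $(m_{2-j})_j$. We let $e_1\le\dots\le e_d$ be the list in which each $j$ appears $m_j$ times. The $n$-th symmetric product of $C$ is $C^{(n)}$.

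\section{Gaps in the degrees of non-trivial linear systems}

The first lemma restates for types the connectedness of the numerical character \cite{gp} and a case of a theorem of Davis \cite{dav}. Hilbert functions were used to find gaps for pencils in \cite{gr}.

\begin{lem}\label{davis}
Let $L$ have type $\um$.

{\rm i)} The set of $j$ with $m_j>0$ is an interval.

{\rm ii)} If $m_j=1<m_{j+1}$, then $L(j)$ has a base point.
\end{lem}

\begin{proof}
The module $M=\bigoplus H^0(L(i))$ has projective dimension one over the polynomial ring in three variables. If its minimal resolution has $a_i$ generators and $b_i$ relations in degree $i$, then $a_i-b_i=m_i-m_{i-1}$. Suppose $m_j<m_{j+1}$, so that $a_{j+1}>0$. The quotient of $M$ by the submodule generated in degrees $\le j$ is then non-zero, and has a presentation with $A=\sum_{i>j}a_i$ generators and $A+m_j$ relations. By the bound on the height of an ideal of maximal minors, its support has codimension at most $m_j+1$ in $\Ab^3$. The corresponding subset of $\Pb^2$ is the base locus of $L(j)$. So this base locus is non-empty if $m_j=1$. It is all of $C$ if $m_j=0$, and then $m_i=0$ for all $i\le j$.
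\end{proof}

From now on a \emph{type} is any sequence of non-negative integers with sum $d$ that satisfies i). Its numbers $h^0$ and $h^1$ are defined by (\ref{h01}). If $L$ is base point free, so are its positive twists. Hence the type of a base point free special $L$ satisfies
\[
(*)\qquad m_0\ge1,\quad\text{and for $j\ge0$, }\ m_j=1\ \text{ implies }\ m_{j+1}\le1 .
\]

\begin{lem}\label{triv}
A base point free very special system $|L|$ is trivial if and only if $m_2=1$.
\end{lem}

\begin{proof}
We have $m_0,m_1,m_2\ge1$. For $L=\cO_C(s)(-E)$ put $q=d-s-2$. By Riemann--Roch, the equality $r=\frac{s(s+3)}2-\deg E$ is equivalent to $h^1(L)=q(q+1)/2$.

If $|L|$ is trivial, then $q\ge2$ and $h^1(L(q-1))=h^0(E)>0$. So $m_2,\dots,m_{q+1}$ are positive, and (\ref{h01}) forces them to be $1$. Conversely, let $m_2=1$. By $(*)$ there is $q\le d-2$ with $m_2=\dots=m_{q+1}=1$ and $m_{q+2}=0$. Then $h^1(L)=q(q+1)/2$ and $h^1(L(q-1))=1$, so $L=\cO_C(d-q-2)(-E)$ with $E$ effective.
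\end{proof}

Call a type \emph{admissible} if it satisfies $(*)$ and $m_2\ge2$. Then also $m_0,m_1\ge2$. A base point free complete system is therefore very special and non-trivial exactly when its type is admissible.

\begin{prop}\label{num}
There is an admissible type with $h^0=r+1$ and $h^1=g+r-n$ if and only if conditions {\rm(a), (b), (c)} of Theorem \ref{A} hold.
\end{prop}

\begin{proof}
Put $Q=d-x-4$ and $\iota=g+r-n$. One has the polynomial identity
\begin{equation}\label{ia}
g+r-n_a=\binom{Q-a+3}2+\binom{a-1}2 .
\end{equation}
So (a) and (b) say that $Q\ge2$ and $2\le\iota\le\binom Q2+1$. The interval in (c) is empty for $a>Q$, since $n_{a+1}-n_a=Q+3-2a$. For $3\le a\le Q$ and $l=Q-a+1$ it corresponds to the values $\iota=\binom{l+1}2+e$ with $\binom{Q-l+1}2<e\le l+1$. Every $\iota\ge2$ is uniquely of the form $\binom{l+1}2+e$ with $l\ge1$ and $1\le e\le l+1$. Hence (a), (b), (c) together mean that
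\begin{equation}\label{crit}
\iota=\binom{l+1}2+e\quad\text{with}\quad 1\le l<Q,\quad 1\le e\le\min\Big(l+1,\binom{Q-l+1}2\Big).
\end{equation}

Let $\um$ be admissible with the given $h^0$ and $h^1$, and let $p=\sum_{j\le0}m_j$. As $m_0\ge2$, we have $r\le\binom p2$, so $p\ge x+2$. As $m_1\ge2$, we get
\begin{equation}\label{Q}
\sum_{j\ge2}m_j=d-p-m_1\le Q .
\end{equation}
Let $m_{l+1}$ be the last non-zero term. Put $c_i=m_{i+1}-1$ for $1\le i\le l$, and put $s=\sum c_i$, $e=\sum ic_i$. The non-zero $c_i$ form a non-empty initial segment, so
\[
\iota=\binom{l+1}2+e,\qquad l+s\le Q,\qquad 1\le e\le\sum_{i=1}^s\min(i,l).
\]
If $e>l+1$, these relations remain true when $(l,s,e)$ is replaced by $(l+1,s-1,e-l-1)$. Repeating this, we arrive at (\ref{crit}).

For the converse, note that every integer between $s$ and $\binom{s+1}2$ equals $\sum ic_i$ for some positive integers $c_1,\dots,c_t$ with sum $s$. Indeed, start from $(1,\dots,1)$ and repeatedly move one unit from the last term to the preceding one. Given (\ref{crit}), let $s$ be minimal with $e\le\binom{s+1}2$, so that $s\le Q-l$, and write $e=\sum ic_i$ in this way. Here $t\le l$, because $\binom{t+1}2\le e\le l+1$. Likewise write $r=\sum ic'_i$ with $\sum c'_i=x+1$. Extend both sequences by zeros. Put $m_0=c'_1+1$, $m_{1-i}=c'_i$ for $i\ge2$, $m_{i+1}=1+c_i$ for $1\le i\le l$, $m_j=0$ for $j>l+1$, and finally $m_1=d-(x+2)-(l+s)\ge2$. This type has the required properties.
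\end{proof}

\section{Construction of base point free linear systems}

We obtain line bundles as cokernels of matrices of forms, as in \cite{bea, cm, lv}. To stay on the given curve we start from a Hessenberg matrix, whose entries can be solved for one diagonal at a time. The characteristic is arbitrary.

\begin{prop}\label{exist}
Every type satisfying $(*)$ is the type of a base point free line bundle on $C$.
\end{prop}

\begin{proof}
Choose coordinates $(u:v:w)$ in which the equation $F$ of $C$ satisfies $F(0,v,w)=\ell_1\cdots\ell_d$, with $\ell_i=w-\alpha_iv$ and distinct $\alpha_i$. Put $R_i=(0:1:\alpha_i)$. Consider the constant $d\times d$ matrices $B=(b_{ij})$ with $b_{ij}=0$ whenever $e_i>e_j+1$, and the maps
\[
\Phi_B=\operatorname{diag}(\ell_i)+\big(b_{ij}u^{1+e_j-e_i}\big):\ \bigoplus_j\cO_{\Pb^2}(-e_j-1)\longrightarrow\bigoplus_i\cO_{\Pb^2}(-e_i).
\]
Then $\det\Phi_B=\det(\operatorname{diag}(\ell_i)+uB)$. Let $V$ be the scheme of those $B$ for which $\det\Phi_B=F$. The cokernel module of $\Phi_B$ is free over $k[u,v]$ on the given generators. So for $B\in V$ the cokernel is a line bundle $L_B$ on $C$ of type $\um$. For $P\in C$ let $\lambda\neq0$ be a row vector with $\lambda\Phi_B(P)=0$. Then $P$ is a base point of $L_B$ if and only if $\lambda_j=0$ for all $j$ with $e_j\le0$.

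\smallskip
i) \emph{A smooth point of $V$.} Since $e_{j+1}\le e_j+1$, we may take $b_{j+1,j}=-1$ for all $j$, and $b_{ij}=0$ for $i>j+1$. For $t\ge1$ the coefficient of $u^t$ in $\det\Phi_B$ is then
\[
\sum_{j-i+1=t}b_{ij}\prod_{s\notin[i,j]}\ell_s
\]
plus terms involving only the $b_{ij}$ with $j-i+1<t$. The $d-t+1$ products in this sum are linearly independent, as one sees by evaluating at $R_1,R_2,\dots$ in turn. So they are a basis of the binary forms of degree $d-t$. It follows that $(b_{ij})_{i\le j}\mapsto\det\Phi_B$ is an isomorphism onto the affine space of forms congruent to $F$ modulo $u$. We obtain a point $B_0\in V$, and the projection from $V$ to the space of allowed entries $(b_{ij})_{i>j}$ is \'etale at $B_0$. Let $V_0$ be the component through $B_0$.

For $B=B_0$ and $u(P)\ne0$, the equations $\lambda\Phi_B(P)=0$ determine $\lambda$ from $\lambda_1$, so $\lambda_1\neq0$. As $e_1\le0$, all base points of $L_{B_0}$ are among the $R_i$.

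\smallskip
ii) \emph{Near $B_0$, the set of $B$ for which $R_i$ is a base point has codimension at least two.} Let $\lambda^t=(\lambda_j)_{e_j=t}$, and let $B^t$ be the block of $B$ with rows in degree $t+1$ and columns in degree $t$. At $P=R_i$ the equations say that $\lambda^t=0$ for $t>e_i$, that $\lambda^{e_i}$ is a coordinate vector up to a scalar, and that $\lambda^t=\lambda^{t+1}B^tD^t$ for $t<e_i$, with $D^t$ a fixed invertible diagonal matrix. If $R_i$ is a base point, there is therefore a $t$ with $0\le t<e_i$, $\lambda^{t+1}\ne0$ and $\lambda^{t+1}B^t=0$. Since $\lambda^{t+1}$ does not involve $B^t$, this has codimension $m_t$ in the space of entries $(b_{ij})_{i>j}$. If $m_t=1$, then $m_{t+1}=1$ by $(*)$, and $B^t$ is a single subdiagonal entry, which does not vanish near $B_0$. This proves ii).

\smallskip
Suppose now that $L_B$ has a base point for all $B\in V_0$. The pairs $(B,P)$ with $P$ a base point of $L_B$ form a closed subset of $V_0\times C$, and some component $\Sigma$ of it maps onto $V_0$. The map $\Sigma\to V_0$ is finite, and by i) $\Sigma$ contains a point $(B_0,R_i)$. The condition $P=R_i$ has codimension at most one in $\Sigma$ at that point. This contradicts ii).
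\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By \S1 and Proposition \ref{exist}, the types of the base point free very special non-trivial systems on $C$ are exactly the admissible types. Now apply Proposition \ref{num} and Riemann--Roch.
\end{proof}

Every type has a shift satisfying $(*)$, namely the one whose last non-zero term is $m_0$. So $U_{\um}$ is non-empty for every type.

\section{Divisors with a given Hilbert function}

In this section $\operatorname{char}k=0$, and by the Lefschetz principle we take $k=\mathbf C$. Let $h$ be the Hilbert function of a subscheme of $\Pb^2$ of length $n\ge1$. Let $C_h\subset C^{(n)}$ be the set of divisors with Hilbert function $h$. For $Z\in C_h$ and $L=\cO_C(Z)$ one has
\begin{equation}\label{hZ}
h(j)=h^0(\cO_C(j))-h^1(L(d-3-j)),\qquad h(d-2)=n-h^0(L(-1)).
\end{equation}

\begin{thm}\label{irr}
If $h(d-2)=n$, then $C_h$ is irreducible, and its dimension depends only on $h$.
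\end{thm}

This implies Theorem \ref{B}. Indeed, shift $\um$ so that its first non-zero term is $m_0$. If the degree is $0$, then $U_{\um}=\{\cO_C\}$. Otherwise, by (\ref{hZ}), the effective divisors with class in $U_{\um}$ form a set $C_h$ with $h(d-2)=n$, and $C_h\to U_{\um}$ is onto with fibres $\Pb^{m_0-1}$. So $U_{\um}$ is irreducible, of dimension independent of $C$. That dimension is computed for general $C$ in \cite[Theorem 1.1]{lv}. For arbitrary $h$, a non-empty $C_h$ is a projective bundle over some $U_{\um}$.

We shall degenerate $C$ to a cone and apply a connectedness theorem, which forces different components to meet in codimension one. We then exclude this by deforming one component together with the curve. Assume $h(d-2)=n$ from now on. We first recall a known construction (cf.\ \cite{rr}).

\begin{lem}\label{red}
The set $C_h$ contains a reduced divisor.
\end{lem}

\begin{proof}
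The first difference of $h$ is the Hilbert function of the quotient by a lexicographic ideal in two variables. So its generating function is $\sum_{i=1}^sT^{s-i}(1+T+\dots+T^{k_i-1})$, with $0<k_1<\dots<k_s$, and $k_s<d$ since $h(d-2)=n$. Take $s$ general lines and $k_i$ points of $C$ on the $i$-th one. Let $Z$ consist of all these points and $Z'$ of those on the first $s-1$ lines. By induction $H^1(I_{Z'}(j-1))=0$ for $j\ge k_s$. Hence
\[
0\to I_{Z'}(j-1)\to I_Z(j)\to\cO_{\Pb^1}(j-k_s)\to0
\]
is exact on global sections for all $j$. Thus $h_Z(j)=h_{Z'}(j-1)+\min(j+1,k_s)$, and $h_Z=h$.
\end{proof}

Fix a very general line, meeting $C$ in $R_1,\dots,R_d$. Let $y,z$ be coordinates on its complement $\Ab^2$. We replace $C_h$ by its dense open subset of divisors in $\Ab^2$.

The Hilbert scheme $\Hilb$ of $n$ points in $\Ab^2$ is smooth of dimension $2n$. It has a symplectic form $\omega$, which equals $\sum dy_i\wedge dz_i$ at distinct points $P_i=(y_i,z_i)$ \cite[Ch.~1]{nak}. Its tangent spaces $\operatorname{Hom}(I_Z,\cO_Z)$ are $k[y,z]$-modules, so $y$ and $z$ act as endomorphisms of the tangent bundle. At distinct points, $y$ multiplies the velocity of $P_i$ by $y_i$, and $z$ multiplies it by $z_i$. Let $\Gm$ act by homotheties. A tensor has \emph{weight} $w$ if pull-back by $\lambda\in\Gm$ multiplies it by $\lambda^w$. The endomorphisms $y,z$ have weight $1$, and $\omega$ has weight $2$.

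Let $H\subset\Hilb$ be the locus with Hilbert function $h$, and $G\subset H$ the set of fixed points. Then $G$ is a smooth connected projective variety \cite{iar, got}. The limit $\sigma(Z)=\lim_{\lambda\to0}\lambda Z$ is defined by the forms of highest degree of the elements of $I_Z$, so $H$ is the attracting set of $G$. By Bia\l ynicki-Birula's theorem \cite{bb}, $H$ is smooth and irreducible, and over small affine open sets $G^\circ\subset G$ the map $\sigma:H\to G$ is equivariantly a product with a vector space whose coordinates have positive weights. We write
\[
a_1,\dots,a_\mu;\qquad b_1,\dots,b_{2\nu};\qquad c_1,\dots,c_\mu
\]
for \'etale coordinates on $G^\circ$, the fibre coordinates of weight $1$, and those of weight $2$. These numbers are consistent, because at a fixed point $\omega$ pairs the weights $w$ and $2-w$ perfectly. For the same reason
\begin{equation}\label{dimH}
\dim H=n+\mu+\nu .
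\end{equation}
Being of weight $2$, the restriction of $\omega$ has the shape
\begin{equation}\label{omega}
\omega|_H=\sum A_{ij}\,dc_i\wedge da_j+\omega_0+\sum A'_{ij}\,db_i\wedge da_j+\sum A''_{ij}\,da_i\wedge da_j .
\end{equation}
Here $(A_{ij})$ is an invertible matrix over $k[G^\circ]$, $\omega_0$ is a non-degenerate form in the $db_i$ with coefficients in $k[G^\circ]$, and the $A'_{ij}$ are linear in $b$ over $k[G^\circ]$. We call a tangent vector to $H$ \emph{vertical} if it is killed by $d\sigma$.

\begin{lem}\label{mult}
If $\eta$ is vertical, then $y\eta$ is tangent to $H$. Each $da_j(y\eta)$ is a combination of the $db_i(\eta)$, and each $db_j(y\eta)$ is a combination of the $dc_i(\eta)$ and the $b_l\,db_i(\eta)$, with fixed coefficients in $k[G^\circ]$. The same holds for $z\eta$.
\end{lem}

\begin{proof}
Let $\mathcal N$ be the normal bundle of $H$. Multiplication by $y$ induces a section of $\Omega^1_{H/G}\otimes\mathcal N$ of weight $1$. Over $G^\circ$, the sections of $\Omega^1_{H/G}$ are generated in weights $\ge1$. So are those of $\mathcal N$, since along $G$ the conormal directions have weights $\le-1$. Hence this section is zero. The other statements express that the relative $1$-forms $da_j\circ y$ and $db_j\circ y$ have weights $1$ and $2$.
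\end{proof}

\begin{lem}\label{dom}
Every component of $C_h$ dominates $G$ and has dimension $\mu+\nu$.
\end{lem}

\begin{proof}
Since $C_h=H\cap C^{(n)}$ in $\Hilb$, each component has dimension at least $\mu+\nu$ by (\ref{dimH}). So it suffices to show that $C_h$ meets every fibre of $\sigma$ in dimension at most $\nu$. On such a fibre $\omega=b^*\omega_0$, and $\omega$ vanishes on $C^{(n)}$. The image of the intersection under $b$ is therefore isotropic, of dimension at most $\nu$. It remains to show that $(\sigma,b)$ contracts no curve in $C_h$.

Let $\alpha=y\,dz-z\,dy$, a form on $C$ with poles at the $R_l$. We need two properties of the very general line. First, \emph{the only integral relations among the residues $\rho_l$ of $\alpha$ at the $R_l$ are the multiples of $\sum\rho_l=0$.} Up to a common factor these residues depend only on the line, and they are non-zero because no $R_l$ is a flex. A relation for a very general line holds identically, so it is preserved by the monodromy of the line sections, which is the full symmetric group \cite[Ch.~III]{acgh}. A relation with two different coefficients would then give $\rho_1=\dots=\rho_d$, hence $\rho_l=0$. Second, \emph{$R_1-R_2$ generates a Zariski dense subgroup of $J(C)$.} This holds because $J(C)$ has countably many proper closed subgroups, none of which contains $C-C$.

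Suppose a curve is contracted. After a finite covering we get a smooth projective curve $\Gamma$ and maps $P_i:\Gamma\to C$, not all constant, such that $Z_s=\sum P_i(s)$ lies in $C_h$ with constant $\sigma$ and $b$ for general $s\in\Gamma$. Contracting $\omega=b^*\omega_0$ with the vector field of the $\Gm$-action gives $\sum P_i^*\alpha=0$. Taking residues, we see from the first property that the divisor $\sum_iP_i^*R_l$ on $\Gamma$ does not depend on $l$. By the second property, $\sum P_i^*:J(C)\to J(\Gamma)$ is zero. So is its dual, which means that all $Z_s$ are linearly equivalent. But some $Z_s$ contains $R_1$, hence all the $R_l$. Then $h^0(\cO_C(Z_s)(-1))>0$ for all $s$, contradicting (\ref{hZ}).
\end{proof}

The next lemma shows that a family which moves in all directions of $G$ can be moved along any polynomial vector field of the plane, up to an explicit correction, without creating poles.

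Let $\cO\subset\cK$ be $k[G^\circ]$-algebras. Let $\partial_1,\dots,\partial_\mu$ be $k$-derivations of $\cK$ that preserve $\cO$ and satisfy $\partial_ja_i=\delta_{ij}$. Let $\gamma$ be a $\cK$-point of $H$ over $G^\circ$, consisting of disjoint sections $P_1,\dots,P_n\in\cK^2$. We call $\gamma$ \emph{bounded} if the coordinates of the $P_i$ and the $b_j(\gamma)$ lie in $\cO$. We call a tangent vector $\eta$ to $H$ at $\gamma$ \emph{bounded} if $dP_i(\eta)$, $da(\eta)$ and $db(\eta)$ have entries in $\cO$. Each $\partial_j$ gives a tangent vector $\partial_j\gamma$, which is bounded if $\gamma$ is.

\begin{lem}\label{lift}
To each vector field $\theta$ with coefficients in $\cK[y,z]$ one can attach a vertical vector $\eta_\theta$ at $\gamma$ and polynomials $q_j\in\cK[y,z]$ such that
\begin{equation}\label{eta}
dP_i(\eta_\theta)=\theta(P_i)+\sum_jq_j(P_i)\,\partial_jP_i\qquad(1\le i\le n).
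\end{equation}
The construction commutes with homomorphisms of $\cK$ that respect the $\partial_j$. If $\gamma$ is bounded and $\theta$ has coefficients in $\cO[y,z]$, then $\eta_\theta$ is bounded and $q_j\in\cO[y,z]$.
\end{lem}

\begin{proof}
Translations of $\Ab^2$ preserve the fibres of $\sigma$. So $\theta_0=\partial/\partial y$ and $\theta_0=\partial/\partial z$ induce vertical vectors $\eta_{\theta_0}$. These are bounded, since $db(\eta_{\theta_0})$ has weight $0$. For vertical $\eta$ put
\[
T_y\eta=y\eta-\sum_jda_j(y\eta)\,\partial_j\gamma ,
\]
and define $T_z$ likewise. By Lemma \ref{mult} these are vertical vectors. For $\theta=y^pz^q\theta_0$ put $\eta_\theta=T_y^pT_z^q\eta_{\theta_0}$, and extend linearly. Then (\ref{eta}) follows by induction on $p+q$.

For the last statement it suffices to show that $y\eta$ and $z\eta$ are bounded when $\gamma$ and the vertical vector $\eta$ are bounded. We have
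\[
\omega(\eta,\partial_j\gamma)=\sum_idP_i(\eta)\wedge\partial_jP_i\in\cO .
\]
Comparison with (\ref{omega}) gives $\sum_iA_{ij}\,dc_i(\eta)\in\cO$ for all $j$. As $(A_{ij})$ is invertible, $dc_i(\eta)\in\cO$ for all $i$. Now apply Lemma \ref{mult}.
\end{proof}

We shall use Grothendieck's connectedness theorem \cite[XIII, 2.1]{sga} in the following form, obtained by completing at the vertex. \emph{Let $R$ be a finitely generated, positively graded domain of dimension $M$ over a field, and let $X\subset\Spec R$ be defined by $N$ homogeneous elements of positive degree. If $X$ is the union of two proper closed subsets, their intersection has dimension at least $M-N-1$.}

\begin{proof}[Proof of Theorem \ref{irr}]
The dimension is given by Lemma \ref{dom}. We prove irreducibility in five steps.

\smallskip
i) \emph{Degeneration to a cone.} Let $\Omega$ be an algebraic closure of $k(G)$. The geometric generic fibre $H_\Omega$ of $\sigma$ is an affine space of dimension $n+\nu$. Let $f(y,z)$ be the equation of $C$, and put $f_t=t^df(y/t,z/t)$. The curve $f_t=0$ is smooth for $t\ne0$. For $t=0$ it consists of $d$ distinct lines through the origin, defined over $k$. Let $u_1,\dots,u_N$ be the monomials in $y,z$ of degree $<d$, and put
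\[
I=\Big\{(Z,\varphi):\ Z\in H_\Omega,\ \ \varphi\in f_0+\sum\Omega u_l,\ \ \varphi\in I_Z\Big\}.
\]
Since $h(d-1)=n$, this is an affine bundle over $H_\Omega$. It is a smooth irreducible affine variety of dimension $N+\nu$, and $\Gm$ gives its coordinate ring a positive grading.

Let $R'$ be the subalgebra generated by the $b_j$, the coefficients of $\varphi$, and the symmetric functions of the $n$ points of $Z$. Let $R$ be its normalization and $\widehat I=\Spec R$. The open set $I'\subset I$ where $Z$ is reduced is non-empty, and the generators of $R'$ define an immersion on it. So $I'$ is an open subset of both $\Spec R'$ and $\widehat I$.

Define $X\subset\widehat I\times\Ab^1$ by the $N$ homogeneous equations $\varphi=f_t$. Its part over $t\ne0$ is $X_1\times\Gm$, where $X_1$ is the fibre at $t=1$. The set $X_1\cap I'$ consists of the reduced divisors in the geometric generic fibre of $C_h\to G$. By Lemmas \ref{red} and \ref{dom} it is non-empty of pure dimension $\nu$. Hence $X$ has a component $Y$ of dimension $\nu+1$ that meets $I'\times\Gm$.

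It suffices to prove $X=Y$. For then the image of $X_1$ in the symmetric product of $\Ab^2$ lies in the closure of a single component of $C_h$. By Lemma \ref{dom} this image contains the generic point of every component of $C_h$, and a divisor on $C$ is determined by its cycle.

\smallskip
ii) \emph{A valuation.} Suppose $X\ne Y$. By the connectedness theorem, another component meets $Y$ along an irreducible $\Gm$-invariant subset $D$ of dimension $\nu$. Complete the normalization of $Y$ along a divisor over $D$ and take a finite extension. We obtain $\cO=\kappa[[\tau]]$, with fraction field $K$ and with $\kappa$ finite over $\Omega(D)$, and a map $\Spec\cO\to Y$ sending the two points to the generic points of $Y$ and $D$. It gives a point $\gamma\in H(K)$. We may assume that $\gamma$ consists of distinct points $P_i\in K^2$. Their coordinates are integral over $R'$, so $\gamma$ is bounded.

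If $t$ does not vanish on $D$, its restriction to $D$ is transcendental over $\Omega$ by $\Gm$-invariance. We then choose the coefficient field $\kappa$ to contain $\Omega(t)$. If $t$ vanishes on $D$, we arrange $\kappa\supset\Omega$ and $t=\tau^e$. In either case the derivations $\partial_j=\partial/\partial a_j$ of $\Omega$ extend to $\kappa$, and then coefficientwise to $\cO$ and $K$, with $\partial_jt=0$. A bar will denote reduction modulo $\tau$.

\smallskip
iii) \emph{The curve $f_{\bar t}=0$ is smooth at every $\bar P_i$.} Otherwise $\bar t=0$ and some $\bar P_i$ is the origin. Each $\bar P_i$ lies on a line through the origin defined over $k$. So every $k$-derivation of $\kappa$ takes $\bar P_i$ into $\kappa\bar P_i$. In particular (\ref{eta}) gives $\overline{dP_i(\eta_\theta)}\in\theta(\bar P_i)+\kappa\bar P_i$ for $\theta$ defined over $\kappa$. For bounded vertical vectors, (\ref{omega}) gives
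\begin{equation}\label{pair}
\omega_0\big(\overline{db(\eta)},\overline{db(\eta')}\big)=\sum_i\overline{dP_i(\eta)}\wedge\overline{dP_i(\eta')}.
\end{equation}
Each $\delta\in\operatorname{Der}_\Omega\kappa$, extended coefficientwise, gives a bounded vertical vector $\delta\gamma$. By (\ref{pair}), the space $V\subset\kappa^{2\nu}$ of all vectors $\delta\bar b$ is isotropic, and
\[
\omega_0\big(\delta\bar b,\overline{db(\eta_\theta)}\big)=\sum_i\delta\bar P_i\wedge\theta(\bar P_i).
\]
The values of $\theta$ at the distinct points among the $\bar P_i$ are arbitrary, and the characteristic is $0$. So $\delta\bar b=0$ implies $\delta\bar P_i=0$ for all $i$. This in turn implies $\delta=0$, because $\varphi$ is constant on $D$ and hence $\kappa$ is algebraic over $\Omega(\bar P_1,\dots,\bar P_n,\bar b)$. Thus $\dim V=\nu$ and $V=V^\perp$.

Choose $q\in\kappa[y,z]$ equal to $1$ at the origin and to $0$ at the other $\bar P_i$. Put $\theta=q\,\partial/\partial y$ and $\theta'=q\,\partial/\partial z$. By the last display, $\overline{db(\eta_\theta)}$ and $\overline{db(\eta_{\theta'})}$ lie in $V^\perp=V$, so their product is zero. By (\ref{pair}) this product is the number of $i$ with $\bar P_i=0$. This is a contradiction.

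\smallskip
iv) \emph{The point $\gamma$ extends to a point of $H_\Omega$ over $K[[s_1,\dots,s_N]]$ which is bounded with respect to $\cO[[s_1,\dots,s_N]]$ and lies on the curve $f_t+\sum s_lu_l=0$.} We add the variables one at a time, extending the $\partial_j$ coefficientwise. Suppose we have such a point over $\cK=K[[s_1,\dots,s_{l-1}]]$, bounded with respect to $\cO'=\cO[[s_1,\dots,s_{l-1}]]$. Write $s=s_l$ and $\varphi=f_t+s_1u_1+\dots+s_lu_l$. By iii) there is a constant vector field $\theta_0$ such that the $(\theta_0f_t)(P_i)$ are units in $\cO$.

Let $\gamma_s$ be any extension of our point to $\cK[[s]]$, or to a truncation of this ring. It again consists of disjoint sections $P_i$, and the $v_i=(\theta_0\varphi)(P_i)$ are units. Put
\[
\psi(T)=\frac1T\Big(1-\prod_i\big(1-T/v_i\big)\Big),\qquad \theta=-u_l\,\psi(\theta_0\varphi)\,\theta_0 .
\]
Since $\psi(v_i)=1/v_i$, we have $(\theta\varphi)(P_i)=-u_l(P_i)$. Let $\eta(\gamma_s)$ be the vector $\eta_\theta$ of Lemma \ref{lift}. Its class modulo $s^p$ depends only on $\gamma_s$ modulo $s^p$. Hence, in the fibre coordinates of $H$, the equation
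\[
\frac{\partial\gamma_s}{\partial s}=\eta(\gamma_s)
\]
has a unique formal solution with the given initial value. If the solution is bounded modulo $s^p$, then so is $\eta(\gamma_s)$, by Lemma \ref{lift} applied to $\cO'[s]/(s^p)\subset\cK[s]/(s^p)$. The equation then shows that the solution is bounded modulo $s^{p+1}$. Thus it is bounded.

Finally let $\epsilon_i=\varphi(P_i)$. The $\partial_j$ kill the coefficients of $\varphi$, so (\ref{eta}) gives
\[
\frac{\partial\epsilon_i}{\partial s}=u_l(P_i)+(\theta\varphi)(P_i)+\sum_jq_j(P_i)\,\partial_j\epsilon_i=\sum_jq_j(P_i)\,\partial_j\epsilon_i .
\]
As $\epsilon_i\equiv0$ modulo $s$, induction on the order in $s$ gives $\epsilon_i=0$. This proves iv).

\smallskip
v) \emph{Conclusion.} Put $S=\cO[[s_1,\dots,s_N]]$. Step iv) gives a point of $I\times\Ab^1$, hence a homomorphism $R[t]\to K[[s_1,\dots,s_N]]$, and this takes $R'[t]$ into $S$. The generic point of $Y$ lies over $I'$, where $\Spec R$ and $\Spec R'$ agree. So the image of $R$ lies in the fraction field of $S$. It is integral over $S$, and therefore lies in $S$.

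Let $A$ be the completed local ring of $\widehat I\times\Ab^1$ at the generic point of $D$. By normality it is a domain, of dimension $N+1$. We have obtained a local homomorphism $A\to S$. It sends the equations of $X$ to $s_1,\dots,s_N$, and modulo these it is induced by $\Spec\cO\to Y$. Hence $S/\mathfrak m_AS$ has finite length over $A$, and $S$ is finite over $A$. Since $\dim S=\dim A$ and $A$ is a domain, $\Spec S\to\Spec A$ is surjective. Restricting to $X$, we find that $\Spec\cO\to\Spec\cO_{X,D}$ is surjective. So $Y$ is the only component of $X$ containing $D$, contrary to the choice of $D$.
\end{proof}

\begin{rem}\label{herm}
Let $q\ge9$ be a power of $\operatorname{char}k>0$, and let $C$ be the Hermitian curve of degree $q+1$. Every line section with more than two points is projectively equivalent to $\Pb^1(\mathbf F_q)$. The $j$-invariant of four distinct collinear points of $C$ therefore takes finitely many values, and at least two. So Theorem \ref{B} is false for this curve.
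\end{rem}

\section{Linear systems of minimal degree}

Let $\operatorname{char}k=0$, $x\le d-6$ and $Q=d-x-4$. By (\ref{ia}), a complete $g^r_{n_3}$ has $h^1=\binom Q2+1$. This is not a triangular number, so by the proof of Lemma \ref{triv} such a system is non-trivial whenever it is base point free. In particular $W$ is open in $W^r_{n_3}$.

For an admissible type, (\ref{Q}) gives $h^1\le\binom Q2+1$. Equality forces
\[
\sum_{j\le0}m_j=x+2,\qquad m_1=m_2=2,\qquad m_j=1\quad(3\le j\le Q).
\]
Then $e_{x+1}=e_{x+2}=0$, and the type is determined by the set
\[
\Lambda=\{i:\ 1\le i\le x,\ e_i=e_{i+1}\}.
\]
Every subset $\Lambda$ of $\{1,\dots,x\}$ gives an admissible type, with $h^0=\binom{x+2}2+1-\sum_{i\in\Lambda}i$. Write $U_\Lambda$ for the corresponding locus. Thus $W$ is contained in the union of the $U_\Lambda$ for which $\Lambda$ has sum $\beta$. By Proposition \ref{exist} and Theorem \ref{B} it contains a dense open subset of each of them. The dimension formula of Theorem \ref{B} gives
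\[
\begin{array}{c|c|c|c|c|c}
\Lambda&\emptyset&\{x-1\}&\{x\}&\{1,x-1\}&\{1,x-1\}\\ \hline
\text{range}&x\ge1&x\ge3&x\ge2&x\ge5&x=3,4\\ \hline
\dim U_\Lambda+\varepsilon&8&11&12&12&13
\end{array}
\]

\begin{lem}\label{famA}
Let $x\ge2$, and let $A$ be the union of the $U_\Lambda$ with $\Lambda\subset\{1,\dots,x-2\}$ of sum $\beta$. If $A\ne\emptyset$, then $A$ is irreducible of dimension $8+\beta-\varepsilon$. For $L\in W\cap\overline A$, the base divisor of $L^*$ has degree at least $\beta$.
\end{lem}

\begin{proof}
The types with $\Lambda\subset\{1,\dots,x-2\}$ are those which agree with the type of $U_\emptyset$ for all $j\ge-1$; in particular $m_{-1}=1$. Equivalently, they have the same values $h^0(L^*(i))$ for $i\le3$ as $U_\emptyset$.

Let $L$ have such a type, with $\Lambda\ne\emptyset$. Then $m_j=1<m_{j-1}$ for some $j\le-1$. By Lemma \ref{davis}, $L^*(2-j)$ has a base point $P$, and $P$ is then a base point of $L^*(i)$ for all $i\le3$. So $L(P)$ again has such a type, and the sum of its set $\Lambda$ is smaller by one. By induction, each $L\in A$ is of the form $L_0(-E)$ with $(L_0,E)\in U_\emptyset\times C^{(\beta)}$.

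Conversely, $L_0(-E)\in A$ if and only if $h^0(L_0^*(E)(i))=h^0(L_0^*(i))$ for all $i\le3$. This is an open condition on the irreducible variety $U_\emptyset\times C^{(\beta)}$. It implies that $E$ lies in the base divisor of $L^*$, so each $L\in A$ comes from finitely many pairs. This proves the first statement.

If $L\in W\cap\overline A$, then $L=L_0(-E)$ with $L_0\in\overline{U_\emptyset}$ and $E\in C^{(\beta)}$. By semicontinuity $h^0(L_0^*)\ge\binom Q2+1=h^0(L^*)$, so $E$ lies in the base divisor of $L^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Case i) is Lemma \ref{famA}. In case ii) the loci to consider are $A\ne\emptyset$ and $U_{\{x-1\}}$. In case iii) they are $A\neq\emptyset$, $U_{\{x\}}$ and $U_{\{1,x-1\}}$. These loci are irreducible and disjoint. In view of their dimensions, we only have to show that none of the others lies in $\overline A$.

For $L$ in $U_{\{x-1\}}$ or $U_{\{x\}}$, the type of $L^*$ satisfies $(*)$. By Proposition \ref{exist} and Theorem \ref{B}, $L^*$ is base point free for general such $L$. If $L\in U_{\{x-1\}}$ and $P\in C$ are general, then $P$ imposes one condition on every non-zero $H^0(L(j))$. So $L(-P)\in U_{\{1,x-1\}}$, and the base divisor of $L(-P)^*$ is $P$. Since $\beta\ge3$, Lemma \ref{famA} now gives ii) and iii).

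In case iv) there is only one set $\Lambda$ unless $\beta=x\in\{3,4\}$, and Theorem \ref{B} gives the stated dimension. In the two remaining cases we have $U_{\{1,x-1\}}$, of dimension $13-\varepsilon$, and $U_{\{x\}}$, of dimension $12-\varepsilon$. So it suffices to show that every component of $W$ has dimension at least $3x+8+\beta-r-\varepsilon$, which here equals $13-\varepsilon$.

For $L\in W$, the system $|\cO_C(x+3)\otimes L^{-1}|$ has dimension $m_Q-1=\varepsilon$ and degree $n'=3x+9+\beta$. Its members, for all $L\in W$, form an open subset of the locus of $Z\in C^{(n')}$ where
\[
H^0(\cO_C(x+3))\to H^0(\cO_Z(x+3))
\]
is not surjective. The source has dimension $n'+r$, so every component of this locus has codimension at most $r+1$. Hence every component of $W$ has dimension at least $n'-r-1-\varepsilon$, as required.
\end{proof}

\begin{rem}
For arbitrary $r$ and $n$ in characteristic $0$, the results above divide the base point free very special non-trivial $g^r_n$ into non-empty irreducible families of known dimension, one for each admissible type with $h^0=r+1$ and $h^1=g+r-n$. We have determined the irreducible components of their union only for $n=n_3$.
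\end{rem}

\end{document}
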